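# Homogeneous coordinates and equivariant standard completions of Gizatullin surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flenner, Kaliman and Zaidenberg proved that a non-toric Gizatullin $\mathbb C^*$-surface has an equivariant standard completion, unique up to reversal of the boundary. They proved the same for toric surfaces. We give a short direct proof. A standard completion yields two homogeneous functions $f,g$, and the sign of $\deg f$ determines both up to affine changes. The same construction gives their classification of the boundaries of smooth Gizatullin $\mathbb C^*$-surfaces.

## 1. The theorem

We work over $\mathbb C$, and all actions are effective. Let $V=\operatorname{Spec}A$ be a normal affine surface with minimal resolution $\tilde V$. A *completion* of $V$ is a smooth projective surface $X\supset\tilde V$ whose boundary $D=X\setminus\tilde V$ is a simple normal crossing divisor. Contracting the exceptional curves of $\tilde V$ gives the equivalent notion used in [FKZ2]. We write $X=X'$ if the identity of $\tilde V$ extends to an isomorphism.

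The boundary is a *zigzag* $[[w_0,\dots,w_n]]$ if it is a chain $C_0+\dots+C_n$ of smooth rational curves with weights $C_i^2=w_i$. The surface $V$ is *Gizatullin* if it has such a completion. A zigzag, or the completion, is *standard* if it is $[[0,0]]$, $[[0,0,0]]$, or
$$[[0,0,w_2,\dots,w_n]],\qquad n\ge2,\quad w_i\le-2. \tag{1}$$

An *elementary transformation* blows up a point on a boundary curve of weight $0$ and contracts the proper transform of that curve. If the curve has two neighbours and the point is a node, one neighbour's weight falls by one and the other's rises by one. Such transformations move the two zeros in (1):
$$[[0,0,w_2,w_3,\dots]]\rightsquigarrow[[w_2,0,0,w_3,\dots]]\rightsquigarrow\dots\rightsquigarrow[[w_2,\dots,w_n,0,0]].$$
The result, read from the right, is the *reverse* $X^\vee$ of $X$. Only nodes are blown up, so a torus action on $(X,D)$ extends to $X^\vee$. Also $X^\vee\neq X$, because $C_0$ survives and acquires the weight $w_2\ne0$.

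**Theorem 1** ([FKZ2, Theorem 2.13]).

*(a) A non-toric Gizatullin $\mathbb C^*$-surface has exactly two equivariant standard completions. Each is the reverse of the other.*

*(b) A normal affine toric surface other than $\mathbb A^1\times\mathbb C^*$ and $(\mathbb C^*)^2$ has a standard completion equivariant for the $2$-torus. It is unique up to reversal.*

### Previous work

The only earlier proof I know is the original one. Later work, such as [FKZ3, Lemma 1.3], quotes it. It obtains existence from the reduction theorem for weighted graphs [FKZ1, Theorem 2.15]. For uniqueness it finds a curve of fixed points in each of two boundaries and moves the zeros there. It then contracts to singular models fibred by the orbit map, and matches these by elementary transformations and Zariski's main theorem. Finally it lifts back and applies a classification of birational transformations of standard chains [FKZ1, Proposition 3.4]. Part (b) rests on that classification too. General factorization theorems for maps between zigzag completions are due to Danilov–Gizatullin [DG] and Blanc–Dubouloz [BD].

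### What is new

The statement is known, and the uniqueness proof is new. It compares two completions without modifying them and without any factorization or classification of maps between them. The key is Lemma 4: if $a=\deg f>0$ and $b=\deg g$, then
$$0\le b<a\qquad\text{and}\qquad g^a/f^b\in A.$$
A comparison of degrees in $\mathbb C[f^{\pm1},g]$ then finishes the proof. It also shows that the sign of $\deg f$ tells the two completions apart.

Some ingredients are old, and I reprove them. The map to $\mathbb P^1\times\mathbb P^1$ and the fixed boundary curve appear in [FKZ2, Lemmas 2.19 and 2.21]. The argument of Lemma 2 is standard; compare [BD, Lemma 2.1.1]. The existence proof follows the classical procedure of [DG], with a branching argument as in [FKZ1, Lemma 2.4].

Sections 2–4 prove Theorem 1 from textbook facts. Section 5 derives the classification of zigzags in [FKZ2] from the same lemma, without the divisor presentation on which its original proof depends. An appendix treats the remaining principal result of [FKZ2], the canonical completion, by a known toric method. I do not treat their results for general groups or for Danilov–Gizatullin surfaces.

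## 2. Tools

We use the following standard facts; see [BHPV] and [Fu, §§2.5–2.6].

* A birational morphism of smooth projective surfaces is a sequence of blowups. Each positive-dimensional fibre contains a $(-1)$-curve, and the morphism factors through the blowup of the image point. Torus actions descend through blowdowns and lift through blowups of fixed points.
* A smooth rational curve of square $0$ is a fibre of a $\mathbb P^1$-fibration. Components of reducible fibres have negative square.
* Since $V$ is affine, $D$ is connected and supports a divisor of positive square. Since $\tilde V$ is a minimal resolution,
$$\text{every $(-1)$-curve of $X$ meets $D$.}\tag{2}$$
* On a smooth toric surface, the primitive generators of consecutive rays satisfy
$$v_{i-1}+v_{i+1}=-w_iv_i,\tag{3}$$
where $w_i$ is the square of the curve with ray $v_i$. The points of the open orbit in that curve have the one-parameter subgroup $v_i$ as stabilizer.

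**Lemma 1.** *Let $v_1=(0,-1)$ and $v_2=(1,0)$. Let $j\ge2$, and suppose (3) holds with $w_i\le-2$ for $2\le i<j$. Then $v_j=(x_j,y_j)$ satisfies $0\le y_j<x_j$, and $y_j>0$ if $j>2$.*

*Proof.* If numbers $c_i$ satisfy the recurrence and $c_2\ge\max(c_1,0)$, then $c_{i+1}-c_i\ge c_i-c_{i-1}\ge0$ by induction. Apply this to $y_i=-1,0,\dots$ and to $x_i-y_i=1,1,\dots$. ∎

**Lemma 2.** *Let $X,X'$ be standard completions, neither of type $[[0,0,0]]$. If $C_0',C_1'$ are the proper transforms of $C_0,C_1$, then $X=X'$.*

*Proof.* Take a completion $Y$ of least Picard number dominating both. If $Y\ne X$, some $(-1)$-curve $E$ is contracted in $X$. By minimality it survives in $X'$, as a boundary curve of weight at least $-1$. So it is $C_0'$ or $C_1'$. But these curves are not contracted in $X$. Hence $Y=X$, and likewise $Y=X'$. ∎

## 3. Uniqueness

Let $X$ be a $\mathbb C^*$-equivariant standard completion of $V$. Grade $A$ by the rule $h(\lambda x)=\lambda^{\deg h}h(x)$.

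Each of $C_0,C_1$ is a fibre of a $\mathbb P^1$-fibration having the other as a section. This gives morphisms $f,g:X\to\mathbb P^1$ with polar divisors $C_0$ and $C_1$. The subspaces
$$H^0(X,\mathcal O(C_0))=\langle1,f\rangle,\qquad H^0(X,\mathcal O(C_1))=\langle1,g\rangle$$
of $A$ are $\mathbb C^*$-stable. So we may take $f,g$ homogeneous, of degrees $a,b$.

The function $f$ is constant on $C_2\cup\dots\cup C_n$. The constant is $0$ by invariance if $a\neq0$. If $a=0$ we subtract it from $f$.

**Lemma 3.** *The morphism $\Phi=(f,g):X\to\mathbb P^1\times\mathbb P^1$ is birational, and it blows up only points with $f=0$ and $g\ne\infty$. In particular*
$$A[1/f]=\mathbb C[f^{\pm1},g].\tag{4}$$

*Proof.* The degree of $\Phi$ is $C_0\cdot C_1=1$. A $(-1)$-curve contracted by $\Phi$ misses $C_0$ and $C_1$, which are pullbacks. By (2) it meets $C_2\cup\dots\cup C_n$, where $f=0$. Thus $\Phi$ identifies $\tilde V\cap\{f\ne0\}$ with $\mathbb C^*\times\mathbb A^1$. ∎

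Let $T$ be the standard $2$-torus of $\mathbb P^1\times\mathbb P^1$. Our $\mathbb C^*$ is its one-parameter subgroup $(a,b)$, which is primitive because the action is effective. Factor $\Phi$ as
$$X\xrightarrow{\ \rho\ }Z\longrightarrow\mathbb P^1\times\mathbb P^1,$$
where the second map consists of as many blowups of $T$-fixed points as possible. Then $Z$ is toric. Its rays, in counterclockwise order, are
$$v_0=(-1,0),\quad v_1=(0,-1),\quad v_2=(1,0),\ \dots,\ v_N,\quad v_{N+1}=(0,1).$$
Let $Z_i$ denote the corresponding curves, and also their proper transforms in $X$. The fibre $f=0$ in $Z$ is $Z_2\cup\dots\cup Z_N$.

If $\rho$ is an isomorphism, then $D$ is $T$-stable and $V$ is toric. This happens for the types $[[0,0]]$ and $[[0,0,0]]$. In the first case the proof of Lemma 3 shows that $\Phi$ contracts nothing. In the second, the fibre $f=0$ is the irreducible curve $C_2$.

**Lemma 4.** *Suppose $\rho$ is not an isomorphism. Then $a\ne0$. Invert the action if necessary so that $a>0$. Then $(a,b)=v_s$ for some $s$ with $2\le s\le N$, and:*

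1. *all points of $Z$ blown up by $\rho$ lie in the open orbit of $Z_s$;*
2. *$C_i=Z_i$ for $i\le s$;*
3. *$0\le b<a$, and $t=g^a/f^b$ belongs to $A$.*

*Proof.* Let $z\in Z$ be blown up by $\rho$. It lies on $f=0$ and is fixed by $\mathbb C^*$. It is not fixed by $T$, by the choice of $Z$. So it lies in the open orbit of some $Z_s$ with $2\le s\le N$ and $v_s=\pm(a,b)$. The vectors $v_2,\dots,v_N$ have positive first coordinate. Hence $a\ne0$ and $s$ does not depend on $z$. This proves 1.

The boundary $D$ lies in the tree formed by the chain $Z_0,\dots,Z_N$ and the fibres $\rho^{-1}(z)$ attached to $Z_s$. It is connected, contains $Z_0$, and meets $\rho^{-1}(z)$ by (2). So it contains $Z_0,\dots,Z_s$, which proves 2.

For $2\le i<s$ the curve $Z_i$ is untouched by $\rho$, so its square in $Z$ is $w_i\le-2$. Lemma 1 gives $0\le b<a$. The order of $t$ along $Z_i$ is $\det(v_s,v_i)$, which is nonnegative for $s\le i\le N+1$. So $t$ is regular on $Z\setminus(Z_0\cup\dots\cup Z_{s-1})$, and this set contains $\rho(\tilde V)$. ∎

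**Proposition 5.** *If $V$ is not toric, an equivariant standard completion is determined by the sign of $\deg f$.*

*Proof.* Let $X,X'$ be two such completions, with data $(f,g,a,b)$ and $(f',g',a',b')$. Assume that $a,a'$ have the same sign, which we may take to be positive.

By (4), the degree $0$ part of $A[1/f]$ is $\mathbb C[t]$. By Lemma 4 it lies in $A$. Hence $f'^{\,a}/f^{a'}\in A$, so $f$ divides a power of $f'$. By symmetry $A[1/f]=A[1/f']$, that is,
$$\mathbb C[f^{\pm1},g]=\mathbb C[f'^{\pm1},g'].$$
Comparing units gives $f'=cf^{\pm1}$ with $c\in\mathbb C^*$. The degrees are positive, so $f'=cf$ and $a'=a$.

Now $g$ and $g'$ generate the same polynomial ring over $\mathbb C[f^{\pm1}]$. Thus
$$g'=c'f^jg+R(f),$$
with $c'\in\mathbb C^*$ and $R$ a Laurent polynomial. Every term has degree $b'$, and $0\le b,b'<a$. So $j=0$ and $R$ is constant.

Therefore $\Phi$ and $\Phi'$ differ by an automorphism of $\mathbb P^1\times\mathbb P^1$ preserving both lines at infinity. Lemma 2 gives $X=X'$. ∎

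## 4. Existence and the proof of Theorem 1

**Proposition 6.** *A Gizatullin surface with a torus action has an equivariant standard completion.*

*Proof. Step 1: a chain.* Embed $V$ in a representation, take the projective closure and resolve equivariantly. This gives an equivariant completion $X$. Its boundary is a tree of rational curves, because this property does not depend on the completion. Contract boundary $(-1)$-curves with at most two neighbours until none is left. We claim that $D$ is now a chain.

Suppose a component $B$ has three neighbours. Take a completion $Y$ dominating both $X$ and a zigzag completion $X_0$. In $Y$ there are three branches at $B$ that are not wholly contracted in $X$. Each step of $Y\to X_0$ contracts a curve with at most two neighbours, and the end result is a chain. So one of the three branches, say $R$, disappears while $B$ still survives. Contracting $R$ alone therefore gives a completion $Y/R$.

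Let $Y_1$ arise from $Y$ by contracting just those curves of $R$ that are contracted in $X$. Then $Y_1\to Y/R$ is a nonempty sequence of blowups. So the image of $R$ in $Y_1$ contains a $(-1)$-curve with at most two neighbours. But $Y_1\to X$ is an isomorphism near that image, a contradiction.

*Step 2: a zero at the end.* The chain is not negative definite. So, after contracting $(-1)$-curves, some component $C$ has $C^2\ge0$. Blow up nodes on $C$ until $C^2=0$, starting with any fixed point if $D=C$.

Equivariant elementary transformations on $C$ can now give a chosen neighbour any weight. If $C$ has two neighbours, use its two nodes. If it has one, use the node to lower the weight and another fixed point of $C$ to raise it. Give the left neighbour weight $0$, and repeat with that curve. In this way we reach $C_0^2=0$.

*Step 3: the other weights.* We have $D\neq C_0$, since $D$ supports a divisor of positive square. The curves $C_2,\dots,C_n$ lie in one fibre of the fibration defined by $C_0$. Contract $(-1)$-curves among them until none is left. What remains is empty, is a smooth fibre, or has all weights at most $-2$. Finally, give $C_1$ weight $0$ by elementary transformations on $C_0$. ∎

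The general definition of "standard" in [FKZ2] also allows branched trees without contractible curves. Step 1 shows that these do not occur for Gizatullin surfaces.

**Proof of Theorem 1(a).** Proposition 6 gives one completion $X$. It has type (1) because $V$ is not toric. So $X^\vee$ is a second one, and by Proposition 5 there are no others. ∎

**Proof of Theorem 1(b).** Here $V$ is given by a two-dimensional cone $\sigma$. A toric completion has a zigzag as boundary, so Proposition 6 gives existence.

Every equivariant standard completion is toric. Let $v_0,\dots,v_n$ be the rays of $C_0,\dots,C_n$. The adjacent rays $v_{-1}$ and $v_{n+1}$ are the two edges of $\sigma$. By (3), $v_1=-v_{-1}$ and $v_0=-v_2$. The type $[[0,0,0]]$ would force $v_3=v_{-1}$, so it does not occur. Lemma 1 then gives
$$v_{n+1}=xv_2+yv_{-1},\qquad 0\le y<x.$$

Suppose we know which edge is $v_{-1}$. Since $(v_2,v_{-1})$ is a lattice basis and $x>0$, this determines $v_2$ modulo $v_{-1}$. The condition $0\le y<x$ then determines $v_2$ exactly. So $v_0$ and $v_1$ are determined, and by Lemma 2 so is $X$. Hence there are at most two completions.

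If one of them has type (1), the other is its reverse. Otherwise $n=1$ and $v_0,v_1$ are the negatives of the two edges, so there is only one. ∎

## 5. The boundaries of smooth $\mathbb C^*$-surfaces

For coprime integers $0\le e<m$, let $\langle e/m\rangle$ be the chain with weights $-k_1,\dots,-k_r\le-2$, where $m/e=k_1-1/(k_2-1/\cdots)$. The chain $\langle0/1\rangle$ is empty, and a star denotes the reversed chain. If $u_0,\dots,u_{r+1}$ satisfy (3) with these weights, induction gives
$$u_{r+1}=mu_1-eu_0.\tag{5}$$
A $\mathbb C^*$-surface is *hyperbolic* if its general orbit is closed.

**Theorem 2** ([FKZ2, Proposition 4.3(a) and Theorem 4.4]). *Every standard zigzag bounds a normal affine toric surface. It is the boundary of an equivariant completion of a smooth affine hyperbolic $\mathbb C^*$-surface if and only if it is $[[0,0]]$, $[[0,0,0]]$, or*
$$[[0,0,\langle e_1/m_1\rangle^*,\,w,\,\langle e_2/m_2\rangle]],\qquad w\le-2,\tag{6}$$
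*where one of the following holds:*

*(i) $\delta:=m_1m_2-e_1m_2-e_2m_1$ equals $0$ or $1$;*

*(ii) $e_1=m_1-1$ and $e_2=m_2-1$, that is, both side chains consist of $(-2)$-curves.*

As in [FKZ2], the word "equivariant" can be dropped. This follows from Proposition 6 and the classical fact that $V$ determines the weights of a standard boundary up to reversal ([DG]; see [FKZ1, Corollary 3.33]).

*Proof.* The types $[[0,0]]$ and $[[0,0,0]]$ bound $\mathbb A^2$ and $\mathbb A^1\times\mathbb C^*$, with the hyperbolic action $(\lambda x,\lambda^{-1}y)$. So consider type (1).

Define $v_3,\dots,v_{n+1}$ by (3), starting from $v_0,v_1,v_2$ as in §3. By Lemma 1 they lie in the open right half-plane. So the zigzag bounds the toric surface of the cone spanned by $v_{n+1}$ and $(0,1)$.

We need one formula. Suppose that $v_0,\dots,v_l$ carry weights of the shape (6), with an arbitrary integer $-p$ in place of $w$, at position $s$. By (5),
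$$v_1=m_1v_{s-1}-e_1v_s,\qquad v_{l+1}=m_2v_{s+1}-e_2v_s.$$
Since $\det(v_{s-1},v_{s+1})=p$, the first coordinate of $v_{l+1}$ is
$$x_{l+1}=\det(v_1,v_{l+1})=p\,m_1m_2-e_1m_2-e_2m_1.\tag{7}$$

*Necessity.* Use the notation of §3. Since $V$ is smooth and affine, every curve of $X$ meets $D$. Let $l$ be the largest index with $Z_l\subset D$. Then $N\le l+1$. As $x_N=1$ and $x_{N+1}=0$, we get $x_{l+1}\in\{0,1\}$.

If $\rho$ were an isomorphism, Lemma 1 would give $x_{l+1}\ge2$. So Lemma 4 applies. Apply (7) to the chain $Z_0,\dots,Z_l$ in $Z$, with $p=-Z_s^2$. If $p\ge2$, the right side is at least $m_1+m_2\ge2$, which is impossible. If $p=1$, then $\delta=x_{l+1}$. If $p\le0$, then $e_1=e_2=0$ and $\delta=1$. So $\delta\in\{0,1\}$, and if $l=n$ this is (i).

If $l<n$, then $l=s$ and $C_{s+1},\dots,C_n$ lie in one fibre $B=\rho^{-1}(z)$. The chain $Z_0,\dots,Z_l$ has empty right side, so $\delta=m_1-e_1=1$. Thus $w_2=\dots=w_{s-1}=-2$.

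The tangent weights at $z$ are $(1,0)$. Blowing up a fixed point with weights $\alpha>0\ge\beta$ creates a curve with exactly two fixed points. Their weights $(\alpha-\beta,\beta)$ and $(\alpha,\beta-\alpha)$ are of the same kind. Since nodes are fixed, $C_s\cup B$ is a chain starting at $C_s$.

Every component of $B$ meets $D$, and one of them is a $(-1)$-curve $E$. Hence $B=C_{s+1}+\dots+C_n+E$, in this order. It contracts to a smooth point, so $w_{s+1}=\dots=w_n=-2$. This is (ii).

*Sufficiency.* In case (i), define the $v_i$ by (3) with $-1$ in place of $w=w_s$. Then $x_{n+1}=\delta$ by (7). Moreover $x_i>0$ for $2\le i\le n$. For $i\le s$ this is Lemma 1. For $i>s$ it follows from (7), because truncating the right chain strictly decreases $e_2/m_2$.

So $v_0,\dots,v_{n+1}$ and $(0,1)$ define a smooth complete toric surface $Z$; the last two vectors coincide if $\delta=0$. Let $\mathbb C^*$ act through $v_s$. Blow up $-1-w$ distinct points in the open orbit of $Z_s$, and put $D=Z_0+\dots+Z_n$.

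In case (ii), first do this for the zigzag with its right chain deleted, which has $\delta=1$. Start from one of the new exceptional curves and blow up $m_2-1$ more times, each time at the fixed point of the newest curve that is not on its predecessor. Add the resulting $m_2-1$ curves of weight $-2$ to $D$.

In both cases $D$ has the required weights. The only reducible fibre of $f$ is $f=0$, and all its components meet $D$. So every curve meets $D$. By Nakai's criterion, $\sum h_iC_i$ is ample for $h_0\gg h_1\gg\dots\gg h_n>0$. Hence the complement of $D$ is smooth and affine. A general orbit has its two limits on $C_s$ and $C_0$, so the action is hyperbolic. ∎

## Appendix. The canonical completion

This appendix is independent of §§3–4. Its method, local toric models, is known; see [KKMS, Chapter IV] and [FZ, Theorem 4.15].

Let $C$ be a smooth affine curve with smooth completion $\bar C$. Let $D_\pm$ be $\mathbb Q$-divisors on $C$ with $D_++D_-\le0$. Put
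$$V=\operatorname{Spec}\bigoplus_{j\in\mathbb Z}A_ju^j,\qquad A_{\pm j}=H^0(C,\mathcal O(\lfloor jD_\pm\rfloor))\quad(j\ge0).$$
Every hyperbolic normal affine $\mathbb C^*$-surface has this form [FZ]. Braces denote fractional parts.

**Theorem 3** ([FKZ2, 3.8, 3.16, 3.18]). *The surface $V$ has an equivariant completion fibred over $\bar C$, all of whose fibres are chains of rational curves. Its boundary consists of:*

* *two disjoint sections $C_\pm$, with $C_\pm^2=\deg\lfloor D_\pm\rfloor$;*
* *the fibres over $\bar C\setminus C$, which are smooth;*
* *for each $p\in C$ and each sign, the chain $\langle\{D_\pm(p)\}\rangle$, attached to $C_\pm$ by its first curve.*

*Proof.* Extend $D_\pm$ by zero to $\bar C$. For $p\in\bar C$, take a small affine neighbourhood $U$ and an étale map $t:U\to\mathbb A^1$ vanishing only at $p$. Since $D_++D_-\le0$, the algebra defined by $D_\pm$ over $U$ is spanned over $\mathcal O(U)$ by the monomials $t^iu^j$ with
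$$i+jD_+(p)\ge0,\qquad i-jD_-(p)\ge0.$$
So its spectrum is the pullback under $t$ of the toric surface of the cone spanned by $(1,D_+(p))$ and $(1,-D_-(p))$.

Add the two cones joining this cone to $(0,-1)$ and $(0,1)$. The resulting toric surface is proper over $\mathbb A^1$. Away from $t=0$ it is $\mathbb C^*\times\mathbb P^1$, with fibre coordinate $u$. So the pullbacks glue to a complete surface containing $V$, with disjoint sections $C_+$ and $C_-$ given by the rays $(0,-1)$ and $(0,1)$. Take its minimal resolution. This is pulled back from the toric resolutions, so its fibres are chains.

Write $\{D_+(p)\}=e/m$. Then
$$(m,mD_+(p))=m\,(1,\lfloor D_+(p)\rfloor)-e\,(0,-1).$$
By (5), the lower cone is resolved by the chain $\langle e/m\rangle$, and the ray next to $(0,-1)$ is $(1,\lfloor D_+(p)\rfloor)$. The order of $u$ along the curve of a ray is its second coordinate. Hence
$$0=\operatorname{div}(u)\cdot C_+=-C_+^2+\deg\lfloor D_+\rfloor.$$
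Replacing $u$ by $u^{-1}$ gives the assertions for $C_-$. ∎
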